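\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\oA}{\overline{\calA_5}}
\newcommand{\oRg}{\overline{\calR_g}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Double solids with five nodes, and the slope of $\calA_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the minimal slope of an effective divisor on the
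perfect cone compactification of $\calA_5$ is $54/7$. It consists in evaluating
a Siegel modular form, or else its gradient, on one pencil of quartic double
solids with five nodes.

In an independent appendix, the pullbacks of the Hodge and boundary classes under
the Prym map are obtained without theta functions.
\end{abstract}
\maketitle

\section{Introduction}
Since the work of Tai \cite{tai} and Mumford \cite{mumford}, the birational
geometry of the moduli space $\calA_g$ of complex principally polarized abelian
varieties (ppav) has been approached by asking how fast a modular form of given
weight can vanish at infinity. Let $L$ and $D$ be the Hodge class and the boundary
class on the perfect cone compactification $\overline{\calA_g}$. The question is
then to find the minimal {\em slope} $a/b$ of an effective divisor of class
$aL-bD$ with $a,b>0$. For $g=4$ it was answered by Salvati Manni \cite{sm}, and
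for $g=6$ in a recent preprint of Wang \cite{wang}.

For $g=5$, Grushevsky and Salvati Manni \cite{gsm} showed that the minimal slope
$s$ satisfies
\begin{equation}\label{old}
 7+\frac57\ \ge\ s\ \ge\ 7+\frac{4198}{6269}.
\end{equation}
The upper bound is the slope of the Andreotti-Mayer divisor $N_0'$, found by
Mumford. For the lower bound they carry divisors from $\oA$ to
$\overline{\calM_6}$, using the dominance of the Prym map $\calR_6\to\calA_5$ and
the Schottky-Jung relations, and then invoke the known slope of
$\overline{\calM_6}$. With Farkas and Verra \cite{fgsv} they later proved that
$s=54/7$, through a detailed study of the ramification and antiramification
divisors of the Prym map. Our purpose is to prove this sharp form of (\ref{old})
directly, with no use of moduli of curves or of Prym varieties.

\begin{thm}\label{thm:slope}
Every effective divisor of class $aL-bD$ on $\oA$ satisfies $7a\ge 54b$, and
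equality holds for $N_0'$. Thus
$$
 s=\frac{54}{7}=7+\frac57,
$$
and in particular (\ref{old}) holds.
\end{thm}

We use double covers of $\PP^3$ branched along quartics with five fixed nodes. On a
pencil of these, a modular form of weight $2k$ and vanishing order $b$ becomes a
binary form of degree $15k$, with zeros of order at least $b$ at $58$ points. If
this binary form is identically zero, the gradient of the modular form yields
another one, of degree $15k+2$. Either way $15k+2\ge 58b$, and for integers this
forces $7k\ge 27b$. Besides textbook projective geometry and Hodge theory, the
lower bound uses only Freitag's theorem that divisors are cut out by modular forms.
The upper bound is quoted from Mumford, as it is in \cite{gsm,fgsv}. The argument
also shows that no irreducible divisor other than $N_0'$ has slope below $116/15$
(corollary \ref{cor:moving}), a bound that we have not seen in the literature.

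Several ingredients come from earlier work. Nodal double solids and their
intermediate Jacobians were studied by Clemens \cite{clemens}. For their relation,
in the case of five nodes, to the Segre cubic, the Prym map and $N_0'$ see
\cite[4.8]{donagi} and \cite{smva}. Turning modular forms into polynomials is
Igusa's idea \cite{igusa}, and we differentiate the period map by the method of
Green \cite{green}. Pencils of nodal conic bundles were used for slope estimates by
Farkas and Verra \cite{fave}. The closest argument to ours is that of Wang
\cite[sec.~3]{wang}, who restricts normal derivatives of genus six modular forms to
pencils of Prym curves; theorem \ref{thm:slope} is an input to his paper.

The other main result of \cite{gsm} is a formula for the pullback of divisors under
the Prym map. We do not need it, but give a short proof, with one correction, in
the appendix.

\section{Double solids and their intermediate Jacobians}
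Let $\sigma:Y\to\PP^3$ be the blowup of five points $p_1,\ldots,p_5$, no four of
them coplanar. Denote by $E_i$ the exceptional divisors and by $H$ the pullback of
a plane, and set
$$
 M:=\calO_Y\left(2H-\textstyle\sum E_i\right),\qquad W:=H^0(Y,M),\qquad
 V:=H^0(Y,M^2).
$$
Then $c_1(M)^3=3$, and we fix an isomorphism $K_Y\cong M^{-2}$, that is, a nowhere
vanishing section $\nu$ of $K_Y\otimes M^2$. It is classical (see
\cite[9.4.4]{dolgachev}) that $|M|$ maps $Y$ onto the Segre cubic in $\PP^4$,
contracting the ten lines $p_ip_j$ to the ten nodes of the cubic, and is an
isomorphism elsewhere. As the cubic is a normal hypersurface and lies on no
quadric,
\begin{equation}\label{sym}
 \dim W=5,\qquad V=\Sym^2W.
\end{equation}
For $f\in V$ let $S_f\subset Y$ be its zero divisor, and let
$\rho:X_f=\{w^2=f\}\to Y$ be the double cover, lying in the total space of $M$. Let
$U\subset V$ be the set of $f\ne0$ for which $S_f$, and hence $X_f$, is smooth.

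\begin{lm}\label{lm:58}
A general pencil of surfaces $S_f$ has exactly $58$ singular members, each with one
ordinary double point and no other singularity. The set $V\setminus U$ has only one
irreducible component of codimension one.
\end{lm}
\begin{proof}
For $S_f$ to be singular at a point of a contracted line, the quadric $f$ must pass
through the corresponding node, and its linear term there, which is an arbitrary
section of the conormal bundle $\calO(1)^{\oplus2}$ of the line, must have a zero.
This happens in codimension two. All other singular $S_f$ belong to the dual
variety of the cubic embedded by quadrics. This variety is irreducible, and if it
is a hypersurface, then by biduality its general point gives a surface with a
single ordinary double point \cite[ch.~1]{gkz}.

It remains to find the number $n$ of singular members. The base curve $B$ of the
pencil is smooth, with $\deg K_B=8c_1(M)^3=24$. So the blowup of $Y$ along $B$ has
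Euler characteristic $\chi(Y)+\chi(B)=14-24$. It is fibered over $\PP^1$ in K3
surfaces, whence $-10=2\cdot24-n$ and $n=58$.
\end{proof}

We now describe the Hodge structure of $X_f$ for $f\in U$. Let $\Sigma$ be the
bundle of differential operators of order at most one on $M^2$, and let
$\calT:=T_Y(-\log S_f)$. Taking the symbol of an operator, or applying it to $f$,
gives exact sequences
\begin{gather}
 0\to\calO_Y\to\Sigma\to T_Y\to0,\label{symbol}\\
 0\to\calT\to\Sigma\to M^2\to0.\label{df}
\end{gather}
The extension class of (\ref{symbol}) is a nonzero multiple of $c_1(M)$. We denote
that of (\ref{df}) by $e\in H^1(\calT\otimes M^{-2})$.

\begin{lm}\label{lm:van}
The bundles $M^{-1}$ and $\Sigma\otimes M^{-1}$ have no cohomology, and
$$
 H^0(\Sigma)=\CC,\qquad H^1(\Sigma)=0,\qquad H^1(\Lambda^2\Sigma\otimes K_Y)=0.
$$
\end{lm}
\begin{proof}
Consider the sequence
$0\to T_Y\to\sigma^*T_{\PP^3}\to\bigoplus T_{E_i}(-1)\to0$. Its last two terms have
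no higher cohomology, and $H^0(T_{\PP^3})\to\bigoplus T_{p_i}\PP^3$ is bijective
because the $p_i$ form a projective frame. So $T_Y$ has no cohomology. Since
$R\sigma_*M^{-1}=\calO_{\PP^3}(-2)$, and since $\calO_{\PP^3}(-2)$,
$T_{\PP^3}(-2)$ and $T_{\PP^2}(-2)$ have no cohomology, neither do $M^{-1}$ and
$T_Y\otimes M^{-1}$. By (\ref{symbol}) this proves all but the last claim.

The exterior square of (\ref{symbol}) gives
$0\to\Omega^2_Y\to\Lambda^2\Sigma\otimes K_Y\to\Omega^1_Y\to0$. Here
$H^1(\Omega_Y^2)=0$, and the coboundary $H^1(\Omega^1_Y)\to H^2(\Omega^2_Y)$ is, up
to a nonzero factor, the product with $c_1(M)$. This sends $H\mapsto2H^2$ and
$E_i\mapsto-E_i^2$, so it is injective.
\end{proof}

By the lemma, the coboundary maps of (\ref{df}) are isomorphisms
\begin{equation}\label{iso}
 V/\CC f\cong H^1(\calT),\quad h\mapsto he;\qquad
 W\cong H^1(\calT\otimes M^{-1}),\quad q\mapsto qe.
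\end{equation}
The logarithmic volume form $\nu/f$ trivializes $\Lambda^3\calT$ and identifies
$\calT$ with $\Omega^2_Y(\log S_f)$. The decomposition of forms on a double cover
into even and odd parts \cite[3.16]{esvi} therefore reads
$$
 \rho_*\calO_{X_f}=\calO_Y\oplus M^{-1},\qquad
 \rho_*\Omega^2_{X_f}=\Omega^2_Y\oplus(\calT\otimes M^{-1}),
$$
where $v\in\calT\otimes M^{-1}$ corresponds to the two-form $\iota_v\nu/w$. Hence
$h^{1,0}(X_f)=h^{3,0}(X_f)=0$, and (\ref{iso}) gives an isomorphism
$$
 \omega_f:W\to H^{2,1}(X_f),
$$
depending holomorphically on $f$. The intermediate Jacobian of $X_f$ is thus a ppav
of dimension five, with cotangent space $W$.

Choose, locally on $U$, a basis $A_i,B_i$ of $H_3(X_f,\ZZ)/{\rm torsion}$ that is
symplectic for the polarization. It determines a basis $q_1(f),\ldots,q_5(f)$ of
$W$ and a point $\tau(f)$ of the Siegel space $\HH_5$ by
$$
 \int_{A_j}\omega_f(q_i)=\delta_{ij},\qquad \int_{B_j}\omega_f(q_i)=\tau_{ij}.
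$$
Replacing $f$ by $c^2f$ gives the same threefold, with $w$ replaced by $cw$ and $e$
by $c^{-2}e$. So $\omega_{c^2f}=c^{-3}\omega_f$, and for corresponding homology
bases
\begin{equation}\label{homog}
 \tau(c^2f)=\tau(f),\qquad q_i(c^2f)=c^3q_i(f).
\end{equation}

\section{The period map: its differential and its degenerations}
We first show that the periods of the $X_f$ fill a hypersurface, whose conormal
direction at $\tau(f)$ is the quadric $f$ itself.

\begin{prop}\label{prop:diff}
A covector $\sum_{i\le j}c_{ij}d\tau_{ij}$ pulls back to zero at $f\in U$ if and
only if $\sum_{i\le j}c_{ij}q_iq_j\in\CC f$. In particular the map
$f\mapsto\tau(f)$ has rank $14$ everywhere.
\end{prop}
\begin{proof}
The even part of $\rho_*T_{X_f}$ is $\calT$. Local operators $\partial\in\Sigma$
with $\partial f=h$ trivialize the deformation of $X_f$ in a direction $h\in V$, so
its Kodaira-Spencer class is $\pm he\in H^1(\calT)$. By Griffiths' formula
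\cite[ch.~10]{voisin}, $d\tau_{ij}(h)$ is obtained, up to sign, by contracting this
class with $\omega_f(q_i)$, multiplying by $\omega_f(q_j)$, and integrating. For
$u\in\calT$ and $v,v'\in\calT\otimes M^{-1}$ we have
$$
 \frac{\iota_u\iota_v\nu}{w}\wedge\frac{\iota_{v'}\nu}{w}
 =\pm\frac{\nu(u,v,v')}{f}\,\nu .
$$
Therefore, up to a common nonzero factor, $d\tau_{ij}(h)=\beta(h,q_iq_j)$, where
$$
 \beta(h,h'):=he\wedge h'e\wedge e\ \in\ H^3(\Lambda^3\calT\otimes K_Y)=\CC .
$$
By (\ref{sym}) the products $q_iq_j$ form a basis of $V$, so we must show that the
kernel of $\beta$ is $\CC f$.

By (\ref{iso}) and Serre duality, $h'$ lies in this kernel if and only if
$h'e\wedge e=0$ in $H^2(\Lambda^2\calT\otimes K_Y)$. Now the product with $e$ is,
up to sign, the coboundary map of the twisted exterior square of (\ref{df}),
$$
 0\to\Lambda^2\calT\otimes K_Y\to\Lambda^2\Sigma\otimes K_Y\to\calT\to0,
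$$
and by lemma \ref{lm:van} it is injective on $H^1(\calT)$. So the condition is
$h'e=0$, that is, $h'\in\CC f$.
\end{proof}

Next we approach one of the $58$ singular members $f_0$ of a general pencil
$f_t=f_0+th$.

\begin{prop}\label{prop:bdry}
For a suitable symplectic basis the following holds at $t=0$.
\begin{itemize}
\item[(i)] The function $\exp(2\pi i\tau_{11})$ extends holomorphically, with value
zero. The other entries of $\tau$ extend holomorphically, and the limit of
$(\tau_{ij})_{i,j\ge2}$ lies in $\HH_4$.
\item[(ii)] The quadrics $q_i(f_t)$ extend holomorphically.
\end{itemize}
\end{prop}
\begin{proof}
(i) The threefold $X_{f_0}$ has one ordinary double point, so the monodromy is the
Picard-Lefschetz transvection in its vanishing cycle. This cycle is not torsion.
Otherwise $\tau$ would be single-valued on $U$, because by lemma \ref{lm:58} the
conjugates of our loop generate $\pi_1(U)$. As $\HH_5$ is isomorphic to a bounded
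domain, $\tau$ would be constant by Liouville's theorem, contradicting proposition
\ref{prop:diff}.

So we may take the vanishing cycle to be a nonzero multiple of $A_1$. The monodromy
then fixes all $A_j$, adds an integer $m\ne0$ to $\tau_{11}$, and fixes the other
entries. For $x\in\ZZ^5$ the function $\exp(2\pi i\,x^{T}\tau x)$ is single-valued,
bounded and nowhere zero on the punctured disc, with winding number $mx_1^2$. It is
therefore $t^{mx_1^2}$ times a unit. Hence $m>0$, and
$\tau_{11}-\frac{m}{2\pi i}\log t$ and the other entries are holomorphic at $0$.
The imaginary part of $(\tau_{ij})_{i,j\ge2}$ remains positive definite by the
maximum principle.

(ii) The $q_i$ are single-valued, because the $A_j$ are. For
$\alpha\in H^{2,1}(X_{f_t})$ put $\|\alpha\|^2:=|\int\alpha\wedge\bar\alpha|$. The
bilinear relations and (i) give
$\|\omega_{f_t}(q_i)\|^2=2\operatorname{Im}\tau_{ii}=O(\log|t|^{-1})$. A singularity
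of logarithmic growth is removable, so it suffices to prove that, for a fixed norm
on $W$,
\begin{equation}\label{est}
 |q|\le C\,\|\omega_{f_t}(q)\|\qquad\text{for all $q\in W$ and all small $t\ne0$.}
\end{equation}

The point is that $q$ can be read off from $\omega_{f_t}(q)$ far from the double
point. Let $\ell\subset\PP^3$ be a line missing the $p_i$ and transverse to
$S_{f_0}$, and let $\Gamma_t\subset X_{f_t}$ be the smooth curve over it. We have
$\Sigma|_\ell=\calO(1)^{\oplus4}$ by the Euler sequence, and $M|_\ell=\calO(2)$. So
$\Sigma\otimes M^{-1}$ has no cohomology on $\ell$, and the coboundary
$$
 H^0(\ell,M)\to H^1(\ell,\calT\otimes M^{-1})\subset
 H^1(\Gamma_t,\Omega^2_{X_{f_t}}|_{\Gamma_t})
$$
is an isomorphism onto the odd part for all small $t$, including $t=0$. For $t\ne0$
it sends $q|_\ell$ to the restriction of $\omega_{f_t}(q)$. By Serre duality on
$\Gamma_t$, each coefficient of $q|_\ell$ is thus an integral
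$\int_{\Gamma_t}\langle\alpha,s_t\rangle$. Here $\alpha$ is any Dolbeault
representative of $\omega_{f_t}(q)$, and the section $s_t$ of
$\Lambda^2T_{X_{f_t}}|_{\Gamma_t}\otimes K_{\Gamma_t}$ is independent of $q$ and
continuous in $t$ up to $t=0$.

Take $\alpha$ harmonic for the restriction of a fixed K\"ahler metric on the total
space of $M$. Since $b_1(X_{f_t})=0$, the form $\alpha$ is primitive, and so its
$L^2$ norm is $\|\omega_{f_t}(q)\|$. Near $\Gamma_0$ the $X_{f_t}$ and their metrics
form a smooth family, so the interior elliptic estimate bounds
$\sup_{\Gamma_t}|\alpha|$ by a constant times this $L^2$ norm, uniformly in $t$.
This bounds $q|_\ell$. A quadric is determined by its restrictions to finitely many
general lines, and (\ref{est}) follows.
\end{proof}

\section{The slope of $\calA_5$}
By a theorem of Freitag \cite[Satz~2]{freitag}, for $g\ge3$ every irreducible
divisor $Z\subset\calA_g$ is cut out, with multiplicity one on $\HH_g$, by a
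modular form $F$ for $\Sp(2g,\ZZ)$ of positive integral weight and trivial
character. For $g=5$ the action of $-1$ shows that the weight is even, say $2k$. The
closure of $Z$ has class $2kL-bD$, where the integer $b\ge0$ is the order of $F$ as
a power series in $\exp(2\pi i\tau_{11})$. All the derivatives
$\partial F/\partial\tau_{ij}$ have order at least $b$ in this variable.

\begin{rem}\label{rem:AM}
The divisor $N_0'$ is the closure of the locus of ppav whose theta divisor is
singular at a point that is not two-torsion. By Mumford's computation
\cite{mumford}, its class on $\oA$ is $108L-14D$. Its slope is thus $54/7$.
\end{rem}

\begin{prop}\label{prop:main}
If $Z$ does not contain the intermediate Jacobians of all the $X_f$, $f\in U$, then
$15k\ge58b$. If it contains them, then $15k+2\ge58b$.
\end{prop}
\begin{proof}
Fix an isomorphism $\Lambda^5W\cong\CC$ and put $Q:=q_1\wedge\cdots\wedge q_5$. The
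modularity of $F$ says that
$$
 \Phi(f):=Q^{2k}F(\tau(f))
$$
does not depend on the symplectic basis. It is thus a holomorphic function on $U$,
homogeneous of degree $15k$ by (\ref{homog}). In the first case $\Phi\ne0$. By lemma
\ref{lm:58} and proposition \ref{prop:bdry}, its restriction to a general pencil is
a nonzero section of $\calO_{\PP^1}(15k)$ vanishing to order at least $b$ at $58$
points. So $15k\ge58b$.

In the second case $F(\tau(f))$ vanishes identically. Along $\{F=0\}$ the
differential $dF$ is a well-defined section of
$L^{2k}\otimes\Omega^1_{\calA_5}$. Under the standard identification of
$\Omega^1_{\calA_5}$ with the symmetric square of the Hodge bundle, $d\tau_{ij}$
corresponds to $q_iq_j$. Hence
$$
 \Psi(f):=Q^{2k}\sum_{i\le j}\frac{\partial F}{\partial\tau_{ij}}(\tau(f))\,q_iq_j
$$
is a well-defined holomorphic map $U\to V$, homogeneous of degree $15k+3$ by
(\ref{homog}). By proposition \ref{prop:diff} the periods $\tau(f)$ cover an open
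piece of the $14$-dimensional reduced hypersurface $\{F=0\}$, so $\Psi\ne0$. Since
$dF$ pulls back to zero on $U$, the same proposition gives $\Psi(f)=P(f)\,f$, for a
nonzero holomorphic function $P$ that is homogeneous of degree $15k+2$. By
proposition \ref{prop:bdry}, on a general pencil $P$ again vanishes to order at
least $b$ at the $58$ singular members. So $15k+2\ge58b$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:slope}]
In both cases of the proposition
$$
 15(7k-27b)\ \ge\ 7(58b-2)-405b\ =\ b-14\ >\ -15.
$$
Since $7k-27b$ is an integer, it is nonnegative. Thus $7a\ge54b$ for the closure of
any irreducible divisor of $\calA_5$. The inequality also holds for $D$, which has
$a=0$ and $b=-1$, and so it holds for all effective divisors. By remark
\ref{rem:AM} it is an equality for $N_0'$.
\end{proof}

\begin{cor}\label{cor:moving}
Every irreducible divisor on $\oA$ other than $N_0'$ satisfies $15a\ge116b$. In
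particular the only effective divisors of slope $54/7$ are the multiples of $N_0'$.
\end{cor}
\begin{proof}
By proposition \ref{prop:diff}, at most one irreducible divisor contains all the
intermediate Jacobians. All the others satisfy $15a\ge116b$, and hence $7a>54b$. So
any effective divisor of slope $54/7$, and $N_0'$ in particular, is supported on
that one.
\end{proof}

\begin{rem}
For $N_0'$ we have $k=54$ and $b=14$, so that $15k+2=812=58b$. The second inequality
of proposition \ref{prop:main} is therefore sharp, which checks our numbers against
Mumford's. The corollary also bounds the moving slope of $\oA$ from below by
$116/15=7.7333\ldots$, to be compared with the upper bound $271/35=7.7428\ldots$ of
\cite{gims}.
\end{rem}

\section*{Appendix: the Prym map on divisors}
Let $\oRg$ be the compactified moduli stack of connected \'etale double covers
$\tilde C\to C$ of curves of genus $g$, and let
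$p:\oRg\dashrightarrow\overline{\calA_{g-1}}$ be the Prym map. To compute rational
divisor classes we may assume that $C$ has at most one node. We follow the notation
of \cite{falu}, writing $\lambda_1$ for the Hodge class of $C$. For irreducible
nodal $C$, the cover is ramified at the node on $\delta_0^{ram}$, and is \'etale on
$\delta_0'$ and $\delta_0''$, where its pullback to the normalization is connected
and disconnected, respectively. For reducible $C$ the cover is \'etale, and
$\delta_{i:g-i}$ is the divisor where it is connected over both components, of
genera $i$ and $g-i$.

\begin{thm}\label{thm:pull}
For $g\ge6$ we have
$$
 p^*L=\lambda_1-\frac14\delta_0^{ram},\qquad
 p^*D=\delta_0'+4\sum_{1\le i\le g/2}\delta_{i:g-i}.
$$
\end{thm}
Over irreducible curves these are the formulas of \cite{gsm}. The last sum is
missing from the 2011 version of that paper: the divisors $\delta_{i:g-i}$ are
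contracted by $p$, but they are contracted into $D$. This does not change the
coefficients used there to bound the slope. The proof combines two known
techniques, the comparison of Hodge classes from \cite{falu} and monodromy as in
\cite{cmghl}.

\begin{proof}
The cotangent space of the semiabelian Prym variety is the odd part of
$H^0(\omega_{\tilde C})$, so $p^*L=\tilde\lambda_1-\lambda_1$, where tildes denote
the classes of the family $\tilde C$. We apply Mumford's relation
$12\lambda_1=\kappa+\delta$ to both families. As $\omega_{\tilde C}$ is the pullback
of $\omega_C$, we have $\tilde\kappa=2\kappa$. A node where the cover is \'etale has
two preimages with the same smoothing parameter, and contributes nothing to
$\tilde\delta-2\delta$. Along $\delta_0^{ram}=\{t=0\}$ a single node $uv=t$ covers
the node $xy=t^2$. So $12(\tilde\lambda_1-2\lambda_1)=(1-4)\delta_0^{ram}$, which is
the first formula.

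Let $\iota$ be the covering involution. The lattice of the Prym variety is the odd
part of $H_1(\tilde C,\ZZ)$, and the principal polarization $(\ ,\ )$ is half the
intersection form. Around $\delta_0^{ram}$ the only vanishing cycle is even, so the
monodromy on this lattice is trivial. Around any other boundary divisor there are
two vanishing cycles $\gamma$ and $\iota\gamma$, and on odd classes the
Picard-Lefschetz formula becomes
$$
 x\mapsto x\pm(x,v)\,v,\qquad v:=\gamma-\iota\gamma .
$$
If $v$ is $n$ times a primitive vector, this adds $n^2$ to $\tau_{11}$ in a suitable
basis. As in proposition \ref{prop:bdry}(i), the local equation
$\exp(2\pi i\tau_{11})$ of $D$ then vanishes to order exactly $n^2$.

For $\delta_0'$ the complement of $\gamma\cup\iota\gamma$ is connected, so these
cycles are part of a basis, and $n=1$. For $\delta_0''$ they are homologous, and
$n=0$. If $C$ is reducible and the cover splits over a component, both cycles bound,
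and $n=0$. For $\delta_{i:g-i}$ the cycle $\gamma$ is nonseparating and
$\gamma+\iota\gamma$ bounds, so $v=2\gamma$ and $n=2$.
\end{proof}

\end{document}
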